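\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Optimal mixing rates for nonMarkov infinite measure semiflows, pointwise and in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
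\maketitle

\begin{abstract}
Bruin, Melbourne and Terhesiu obtained asymptotic expansions for the correlations of nonMarkov semiflows whose roof function has tail $ct^{-\beta}+O(t^{-q})$ with $\beta\in(\frac12,1)$. Their error exponent is at most $\frac12$. We find the optimal exponent, both for the remainder itself and for each of its $L^p$ means over $[t,2t]$, for all $\beta\in(0,1)$ and $q\in(\beta,2\beta]$. The functional-analytic hypothesis on the base map is replaced by a bound on the probability of two long returns. For suspensions over Collet-Eckmann maps under a roof with a power singularity, the pointwise exponent is exactly $(1+\beta^2)/(1+\beta)$, whereas the exponent $1$ is reached in $L^p$ if and only if $p\le 1/(1-\beta)$.
\end{abstract}

\section{Introduction}

For a system with an infinite invariant measure, mixing means that correlations of localised observables converge after rescaling. The model result is the strong renewal theorem for waiting times with tail index $\beta\in(0,1)$. It holds automatically for $\beta>\frac12$ \cite{Erickson,GL} and needs a local condition for $\beta\le\frac12$ \cite{CD}. Versions for maps were proved in \cite{Gouezel,MT12}, and \cite{MT12} also gives higher order terms. Under more detailed assumptions on the tails, Terhesiu \cite{T15,T16} reduced the remainder, reaching $n^{-1}$ up to logarithms for a family of Markov intermittent maps.

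In continuous time, Melbourne and Terhesiu \cite{MT17} treated suspensions over Gibbs-Markov maps, and Bruin, Melbourne and Terhesiu \cite{BMT} removed the Markov assumption. Suppose that the roof function has tail $ct^{-\beta}+O(t^{-q})$ with $\beta\in(\frac12,1)$ and $q\in(1,2\beta]$. The main theorem of \cite{BMT} states that
\[
\textstyle \int v\,w\circ F_t=\sum_j d_jt^{-j(1-\beta)}\int v\int w+\cE(t),\qquad \cE(t)=O(t^{-\kappa}),
\]
where $\kappa=\beta(1-2\beta+q)/q$ for $q<2\beta$ and $\kappa=\frac12-\eps$ for $q=2\beta$. Mixing without rates was later proved under weaker hypotheses in \cite{MT20}, and for certain Markov semiflows with $\beta\le\frac12$ in \cite{DN}. We know of no improvement in the literature on the rates in \cite{BMT}.

Here we show that, under the same hypotheses, the correct exponent is
\[
\min\Big\{1-2\beta+q,\ \frac{1+\beta^2}{1+\beta}\Big\}.
\]
For $q=2\beta$ this lies between $\frac56$ and $1$. The second entry is caused by a sparse set of times, so it is natural to ask how often the remainder is large. Our main result, Theorem~\ref{thm:rate}, bounds the $L^p$ mean of $\cE$ over $[t,2t]$ for all $p\in[1,\infty]$, $\beta\in(0,1)$ and $q\in(\beta,2\beta]$. Theorem~\ref{thm:sharp} shows that the exponent is optimal for every triple $(\beta,q,p)$. We need no function space for the base map, and the inducing time need not have exponential tails. The lower bounds also apply to one of the two families of examples in \cite{BMT}.

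\begin{example}\label{ex:CE}
Let $f:[0,1]\to[0,1]$ be a $C^3$ unimodal map with negative Schwarzian derivative, a nondegenerate critical point $x_0$, $f(0)=f(1)=0$ and $f'(0)>1$. Assume that $|(f^n)'(fx_0)|$ grows exponentially (the Collet-Eckmann condition), that $n^{-1}\log|f^nx_0-x_0|\to0$ (slow recurrence), and that the absolutely continuous invariant probability measure is mixing. Take the roof function
\[
\textstyle \tau(x)=g(x)|x-x_0|^{-1/\beta},\qquad \beta\in(\frac12,1),\quad g\in C^1,\quad g>1,
\]
and assume the Dolgopyat condition (H4) below, which holds for typical $g$. In \cite[Example~1.2]{BMT} the leading term is obtained with an error exponent below $\frac12$. We prove that the exact exponent in $L^p$ is
\[
\frac{1+\beta^2+\beta/p}{1+\beta}\qquad\text{for}\quad \frac1{1-\beta}<p\le\infty.
\]
This holds for every such $f$ and $g$ and for all regular observables with nonzero integrals. For $p\le1/(1-\beta)$, the $L^p$ mean of $\cE$ is $O(t^{-1+\eps})$.
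\end{example}

The proof rests on two ideas.
\begin{itemize}
\item[(a)] Up to superpolynomially small errors, the Laplace transform of the correlation function near $0$ is a rational expression in the Laplace transforms of Birkhoff sums of length $\log^2t$. Sharp regularity estimates for operators can therefore be replaced by probabilistic estimates for short sums. The comparison of sums of consecutive lengths is familiar from the theory of heavy-tailed stationary sequences \cite{Jak,MW}.
\item[(b)] Frequencies are split dyadically, as in Littlewood-Paley theory, and each piece is estimated in the time domain. This step can be reversed, which gives the lower bounds.
\end{itemize}
The reinduced semiflow comes from \cite{BMT}, where it serves for large frequencies. We use it for all frequencies.

Section~\ref{sec:setup} contains the hypotheses and results. Section~\ref{sec:strategy} reduces the upper bounds to three lemmas, which are proved in Sections~\ref{sec:sums} to~\ref{sec:large}. Section~\ref{sec:A} improves the second main theorem of \cite{BMT}. Lower bounds are proved in Section~\ref{sec:lower}, and Example~\ref{ex:CE} is treated in Section~\ref{sec:CE}.

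\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$, and $a\asymp b$ means $a\ll b\ll a$. We write $a\lesssim b$ if $a\ll t^\eps b$ for each $\eps>0$. A quantity is \emph{negligible} if it is $O(t^{-M})$ for each $M$. The letter $K$ denotes an exponent which may change from line to line but never depends on $\eps$, $\delta$ or $M$.

\section{Abstract set-up}\label{sec:setup}

Let $F$ be an ergodic transformation of a bounded metric space $(Y,d_Y)$, preserving a Borel probability measure $\mu$. Let $\tau:Y\to(1,\infty)$ satisfy
\begin{equation}\label{eq:tail}
\mu(\tau>t)=ct^{-\beta}+O(t^{-q}),\qquad c>0,\quad \beta\in(0,1),\quad q\in(\beta,2\beta].
\end{equation}
The suspension semiflow $F_t:Y^\tau\to Y^\tau$ preserves $\mu^\tau=\mu\times{\rm Lebesgue}$. Put $\xi_i=\tau\circ F^i$ and $\tau_n=\sum_{i<n}\xi_i$.

\subsection{Rates of mixing and their optimality}

\paragraph{Assumptions on the induced map}
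We keep the labels used in \cite{BMT}. Let $Z\subset Y$ and $\sigma:Z\to\Z^+$ be such that $G=F^\sigma$ maps $Z$ to itself, and set $\varphi=\tau_\sigma$.
\begin{itemize}
\item[\bf(H2)] $G$ is a full branch Gibbs-Markov map with partition $\alpha$ and invariant probability measure $\mu_Z$, absolutely continuous with respect to $\mu$. The function $\sigma$ is constant on each $a\in\alpha$ and has finite moments of all orders. For some $\theta_0\in(0,1)$, we have $d_Y(F^\ell z,F^\ell z')\ll d_{\theta_0}(z,z')$ whenever $z,z'\in a\in\alpha$ and $\ell<\sigma(a)$.
\item[\bf(H3)] $|\tau_\ell(z)-\tau_\ell(z')|\ll(\inf_a\varphi)\,d_{\theta_0}(z,z')$ whenever $z,z'\in a\in\alpha$ and $\ell\le\sigma(a)$.
\end{itemize}
Here $d_\theta$ is the symbolic metric given by $\theta$ raised to the separation time. Let $\cF_\theta$ be the space of $d_\theta$-Lipschitz functions on $Z$. Let $R$ be the transfer operator of $(G,\mu_Z)$, and put $\hat R(s)g=R(e^{-s\varphi}g)$.
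\begin{itemize}
\item[\bf(H4)] For $\theta$ close to $1$ and each $b_0>0$, there is $K$ such that $\|(I-\hat R(ib))^{-1}\|_{\cF_\theta}\ll|b|^K$ for $|b|\ge b_0$.
\end{itemize}

\begin{rmk}\label{rmk:H}
These conditions follow from their namesakes in \cite{BMT}, where in addition $F$ is mixing and $\sigma$ has exponential tails. There (H4) is phrased as absence of approximate eigenfunctions in the sense of Dolgopyat \cite{Dolgopyat}. This implies the resolvent bound by \cite[Proposition~3.5 and Section~4]{MT17}. A sufficient condition \cite[Proposition~5.2]{M18} is that $G$ has three fixed points at which $\varphi$ takes values $p_1,p_2,p_3$ with $(p_1-p_3)/(p_2-p_3)$ Diophantine.
\end{rmk}

Let $\sigma_n$ and $\varphi_n=\tau_{\sigma_n}$ denote Birkhoff sums under $G$, and put $\bar\sigma=\int\sigma\,d\mu_Z$. Since $\mu$ is ergodic, we have Kac's formula
\begin{equation}\label{eq:Kac}
\int_Z\sum_{i<\sigma_n}g\circ F^i\,d\mu_Z=n\bar\sigma\int_Yg\,d\mu.
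\end{equation}
In particular, $\mu_Z\le\bar\sigma\mu$.

\paragraph{Assumption on pairs of long returns}
In place of the functional-analytic hypothesis (H1) of \cite{BMT}, we assume
\begin{itemize}
\item[\bf(Q)] $\mu(\xi_i>t,\ \xi_j>r)\lesssim(tr)^{-\beta}$, uniformly in $i\ne j$ and $1\le r\le t$.
\end{itemize}

\begin{rmk}\label{rmk:H1}
Hypothesis (H1) implies (Q). Indeed, let $R_F$ be the transfer operator of $F$. Applied to the constant function, (H1)(iii) says that $R_F(\tau^{\beta-\eps})\in L^a$ for all $a<\infty$ and $\eps\in(0,\beta)$. For large $a$ with conjugate exponent $a'$, we get
\[
\textstyle\int(\xi_i\xi_j)^{\beta-\eps}\,d\mu\le|R_F(\tau^{\beta-\eps})|_a\,|\tau^{\beta-\eps}|_{a'}<\infty\qquad(i\neq j),
\]
and Markov's inequality gives (Q).
\end{rmk}

\paragraph{Observables}
Fix $\eta\in(0,1]$ and let $\tY=Y\times[0,1]$. The space $C^\eta(\tY)$ consists of the bounded measurable functions $v(y,u)$ that are $\eta$-H\"older in $y$, uniformly in $u$. The space $L^{\infty,m}(\tY)$ consists of the measurable functions $w$ on $Y\times\R$ that vanish for $u\notin(0,1)$ and satisfy $|w|_{\infty,m}=\max_{j\le m}|\partial_u^jw|_\infty<\infty$. Write $\bar v=\int v\,d\mu^\tau$ and $\rho_{v,w}(t)=\int v\,w\circ F_t\,d\mu^\tau$. The remainder is
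\[
\cE_{v,w}(t)=\rho_{v,w}(t)-\bar v\bar w\sum_{1\le j<1/(1-\beta)}d_jt^{-j(1-\beta)}.
\]
The real constants $d_j$ are defined in \eqref{eq:dj}. They depend only on the system, and $d_1=\frac1{c\pi}\sin\beta\pi$.

For $p\in[1,\infty]$, put
\[
[g]_{p,t}=\Big(\frac1t\int_t^{2t}|g(x)|^p\,dx\Big)^{1/p},\qquad [g]_{\infty,t}=\sup_{[t,2t]}|g|.
\]
Define $\gamma=\min\{1-2\beta,\,1/p\}$ and
\begin{equation}\label{eq:kappa}
\kappa_p=\min\Big\{1-2\beta+q,\quad q+(1+\beta-q)\gamma,\quad \beta+\frac{\beta+\beta/p+\gamma}{1+\beta}\Big\}.
\end{equation}

\begin{theorem}\label{thm:rate}
Assume (H2)--(H4) and (Q), and let $p\in[1,\infty]$. There is $m\ge1$ such that for every $\eps>0$,
\[
[\cE_{v,w}]_{p,t}\ll\|v\|_{C^\eta}|w|_{\infty,m}\,t^{-\kappa_p+\eps}
\]
for all $v\in C^\eta(\tY)$, $w\in L^{\infty,m}(\tY)$ and $t\ge1$.
\end{theorem}

For the lower bounds, we say that a semiflow \emph{admits the exponent $\kappa'$ in $L^p$} if
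\[
[\rho_{v,w}-\cM]_{p,t}\ll t^{-\kappa'}
\]
for some finite linear combination $\cM$ of real powers and for at least one pair $v\in C^\eta(\tY)$, $w\in L^\infty(\tY)$ with $\bar v\bar w\ne0$.

\begin{theorem}\label{thm:sharp}
Let $\beta\in(0,1)$, $q\in(\beta,2\beta]$, $p\in[1,\infty]$ and $\kappa'>\kappa_p$. There is a semiflow satisfying \eqref{eq:tail} and hypotheses (H1)--(H4) of \cite{BMT} which does not admit the exponent $\kappa'$ in $L^p$.
\end{theorem}

\begin{theorem}\label{thm:CE}
Every semiflow in Example~\ref{ex:CE} satisfies the hypotheses of Theorem~\ref{thm:rate} with $q=2\beta$. If $p>1/(1-\beta)$, it admits no exponent larger than $\kappa_p$ in $L^p$.
\end{theorem}

\begin{rmk}
(a) For $\beta\ge\frac12$, formula \eqref{eq:kappa} reads
\[
\kappa_p=\min\Big\{1-2\beta+q,\ \frac{1+\beta^2+\beta/p}{1+\beta}\Big\}.
\]
Thus $\kappa_\infty$ exceeds the exponent of \cite[Theorem~2.5]{BMT} throughout the range of that theorem.

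(b) For $\beta\le\frac12$, we have $\kappa_\infty=\min\{q,\beta+\beta/(1+\beta)\}$. So there is mixing at a polynomial rate if $\beta>\frac12(\sqrt3-1)$ and $q>1-\beta$. If either inequality is strictly reversed, $t^{1-\beta}\rho_{v,w}(t)$ can be unbounded.

(c) In contrast, $\kappa_1=1-\beta+(q-\beta)\min\{1,2\beta\}$ always exceeds $1-\beta$. Hence for every $\beta\in(0,1)$ there is mixing at a polynomial rate outside a set of times of polynomially small density. Convergence outside a set of density zero was proved in \cite{MT20}, following \cite{Erickson,GL}.

(d) Optimality refers to the exponent. We do not decide when the factor $t^\eps$ can be removed.
\end{rmk}

\subsection{An alternative hypothesis}

Theorem~\ref{thm:rate} is a special case of a result that allows other degrees of dependence between long returns. For $j\ge1$, let
\[
\Delta_j(x,r)=\int_Y\Big(1_{\{x\le\xi_0\le x+r\}}\min\{1,\xi_j/r\}+1_{\{x\le\xi_j\le x+r\}}\min\{1,\xi_0/r\}\Big)\,d\mu.
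\]

\begin{theorem}\label{thm:P}
Assume (H2)--(H4). Let $p\in[1,\infty]$ and
\begin{equation}\label{eq:range}
\beta+\gamma<\kappa\le\min\{1-2\beta+q,\ q+(1+\beta-q)\gamma\}.
\end{equation}
Suppose that, for some $K$,
\begin{itemize}
\item[\bf(P)] $[\Delta_j(\cdot,r)]_{p,t}\lesssim j^Kr^\gamma t^{-\kappa}$, uniformly in $j\ge1$ and $1\le r\le t$.
\end{itemize}
Then the conclusion of Theorem~\ref{thm:rate} holds with $\kappa$ in place of $\kappa_p$.
\end{theorem}

The second main result of \cite{BMT}, Theorem~2.8 there, assumes a hypothesis (A1) involving a parameter $\beta_+\in(\beta,1)$, and gives the exponent $\beta(1-2\beta+\beta_+)/\beta_+$. By \cite[(4.2), Lemma~4.6 and Section~6]{BMT}, hypothesis (A1) implies that
\begin{equation}\label{eq:A}
\sum_{n\ge0}\int_Ye^{-s\tau_n}\,d\mu=\Big(\int_Y(1-e^{-s\tau})\,d\mu+O(s^{\beta_+})\Big)^{-1}\quad\text{as $s\to0^+$.}
\end{equation}
This consequence alone yields a larger exponent.

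\begin{cor}\label{cor:A}
Let $\frac12<\beta<\beta_+<1<q$, and assume (H2)--(H4) and \eqref{eq:A}. Then the conclusion of Theorem~\ref{thm:rate} holds for $p=\infty$ with exponent $(1+\beta)(1-2\beta+\beta_+)/(1+\beta_+)$.
\end{cor}

\section{Strategy of proof for Theorems~\ref{thm:rate} and~\ref{thm:P}}\label{sec:strategy}

We abbreviate $[g]_{p,t}$ to $[g]$, and we use the inequality $[g]\le[g]_{1,t}^{1/p}[g]_{\infty,t}^{1-1/p}$ freely. Two scales recur:
\[
t_q=t^{1+\beta-q},\qquad t_*=t^{1/(1+\beta)}.
\]
Condition \eqref{eq:range} implies $0<\kappa\le q+\gamma\le1$. (For $\kappa\le q+\gamma$, use the first entry of the minimum if $\gamma<0$ and the second if $\gamma\ge0$.) It also implies
\begin{equation}\label{eq:elem}
t^{-q}\min\{1,r/t_q\}^{1/p}\le r^\gamma t^{-\kappa}\qquad\text{for }1\le r\le t.
\end{equation}
Indeed, as $\gamma\le1/p$, it suffices to check this at $r=t_q$ and $r=t$.

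\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The number $\kappa=\kappa_p$ satisfies \eqref{eq:range}, because $q>\beta$ and $\gamma\le1-2\beta<1$. By Theorem~\ref{thm:P}, we need only verify (P). Integrating (Q) in $r$ gives $\int1_{\{\xi_i\ge t\}}\min\{1,\xi_j/r\}\,d\mu\lesssim(tr)^{-\beta}$. Together with \eqref{eq:tail}, this shows that
\[
[\Delta_j(\cdot,r)]_{1,t}\lesssim(r/t)(tr)^{-\beta},\qquad
[\Delta_j(\cdot,r)]_{\infty,t}\lesssim\min\{rt^{-1-\beta}+t^{-q},\,(tr)^{-\beta}\}.
\]
For $r\le t_q$ we get $[\Delta_j(\cdot,r)]\lesssim t^{-q}(r/t_q)^{1/p}$, and \eqref{eq:elem} applies. For $r\ge t_q$,
\[
r^{-\gamma}[\Delta_j(\cdot,r)]\lesssim\min\big\{r^{1-\beta/p-\gamma}t^{-1-\beta},\ r^{1/p-\beta-\gamma}t^{-\beta-1/p}\big\}.
\]
The first entry increases with $r$, and the two entries agree at $r=t_*$. So the right side is largest at $r=t_*$ or at $r=t$. At $r=t_*$ its decay exponent is the third entry in \eqref{eq:kappa}. At $r=t$ it equals $t^{-2\beta-\gamma}\le t^{-\kappa}$.
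\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:P}, take $t$ large, and normalise $v$ and $w$ to have norm at most $1$. Only Lemma~\ref{lem:large} uses derivatives of $w$. Extend $\rho=\rho_{v,w}$ to $\R$ by
\[
\rho(x)=\sum_{i\ge0}\int_YU(y,F^iy,x-\tau_i(y))\,d\mu,\qquad U(y,y',x)=\int_0^1v(y,u)w(y',u+x)\,du.
\]
Note that $|U|\le1_{\{|x|\le1\}}$. The function $\rho$ is bounded and vanishes for $x<-1$. It is continuous if $m\ge1$. Put $\hat\rho(s)=\int_\R e^{-sx}\rho(x)\,dx$.

We work on the line $s=1/t+ib$. For a function $A$ on this line, $\chi\in C_c^\infty(\R)$ and $L>0$, define
\[
\Pi_{\chi,L}A(x)=\frac1{2\pi}\int_\R e^{ibx}\chi(Lb)A(1/t+ib)\,db.
\]
Let $\phi$ be the inverse Fourier transform of $\chi$, and set $\phi_L=L^{-1}\phi(\cdot/L)$. If $A$ is the Laplace transform of a measure $\omega$, then
\begin{equation}\label{eq:conv}
\Pi_{\chi,L}A(x)=\int\phi_L(x-y)e^{-y/t}\,d\omega(y).
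\end{equation}
Call $\chi$ \emph{annular} if it vanishes near $0$. In that case all moments of $\phi$ vanish. Fix $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\delta\in(0,\frac12)$.

\begin{lemma}\label{lem:small}
For $L=t^{1-\delta}$ and $x\in[t,2t]$,
\[
\Pi_{\chi_0,L}\hat\rho(x)=e^{-x/t}\,\bar v\bar w\sum_{1\le j<1/(1-\beta)}d_jx^{-j(1-\beta)}+O(t^{-\kappa+3\delta}).
\]
\end{lemma}

\begin{lemma}\label{lem:mid}
If $\chi$ is annular, then $[\Pi_{\chi,L}\hat\rho]\lesssim t^{-\kappa}$ for $t^\delta\le L\le t^{1-\delta}$.
\end{lemma}

\begin{lemma}\label{lem:large}
There are $m,K\ge1$, independent of $\delta$, such that $[\Pi_{\chi,L}\hat\rho]\lesssim\max\{L,L^K\}\,t^{-\kappa}$ for annular $\chi$ and $0<L\le t^\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Let $\chi(b)=\chi_0(b/2)-\chi_0(b)$ and $L_a=2^{-a}t^{1-\delta}$. By \eqref{eq:conv} and the continuity of $\rho$,
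\[
e^{-x/t}\rho(x)=\Pi_{\chi_0,L_0}\hat\rho(x)+\sum_{a\ge0}\Pi_{\chi,L_a}\hat\rho(x).
\]
The three lemmas give $[\cE_{v,w}]\lesssim t^{-\kappa+(K+3)\delta}$, and $\delta$ is arbitrary.
\end{proof}

\section{Distribution of Birkhoff sums}\label{sec:sums}

On $(0,\infty)$, let $d\nu=c\beta x^{-1-\beta}dx$ and define the signed measure
\[
\nu_n=(\varphi_n)_*\mu_Z-n\bar\sigma\nu.
\]
Let $\cH(x,L)$ be the set of complex functions $h$ supported in $[x,x+L]$ with $\Lip h\le1/L$. Put $e_n(x,L)=\sup_{h\in\cH(x,L)}|\int h\,d\nu_n|$. By subadditivity and \eqref{eq:Kac},
\begin{equation}\label{eq:crude}
\int_Z\min\{1,\varphi_n/T\}\,d\mu_Z+\int_Y\min\{1,\tau_n/T\}\,d\mu\ll nT^{-\beta}.
\end{equation}
Also, each moment of $\sigma_n/n$ is bounded uniformly in $n$. So $\mu_Z(\sigma_n>nt^\eps)$ is negligible.

\begin{lemma}\label{lem:sums}
Uniformly in $n\ge1$ and $1\le L\le t$,
\begin{itemize}
\item[(a)] $[e_n(\cdot,L)]\lesssim n^KL^\gamma t^{-\kappa}$,
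\item[(b)] $[x\mapsto\mu(x\le\tau_n\le x+L)]\lesssim n^K(L^\gamma t^{-\kappa}+Lt^{-1-\beta})$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout, $x\in[t,2t]$, $I=[x,x+L]$, and suprema are over $h\in\cH(x,L)$.

\emph{Step 1: a single return.} Let $H_1(x)=\sup|\int h(\tau)\,d\mu-\int h\,d\nu|$. Integration by parts gives $H_1\ll t^{-q}$. Moreover $H_1(x)\le\mu(\tau\in I)+\nu(I)$, so $[H_1]_{1,t}\ll Lt^{-1-\beta}$. By \eqref{eq:elem}, $[H_1]\ll L^\gamma t^{-\kappa}$.

\emph{Step 2: one large summand.} For $N\ge2$, let
\[
H_N(x)=\sup\int_Y\Big|h(\tau_N)-\sum_{l<N}h(\xi_l)\Big|\,d\mu.
\]
We claim that $[H_N]\lesssim N^KL^\gamma t^{-\kappa}$. As $H_N\le N+1$, we may assume $2N\le t$. Let $\xi_i$ and $\xi_j$ be the largest and second largest of $\xi_0,\dots,\xi_{N-1}$, with ties broken by index. Then $0\le\tau_N-\xi_i\le N\xi_j$, so the integrand is at most
\[
N\min\{1,\xi_j/L\}\big(1_{\{\tau_N\in I\}}+1_{\{\xi_i\in I\}}\big)+\sum_{l\ne i}1_{\{\xi_l\in I\}}\min\{1,\xi_i/L\}.
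\]
Hypothesis (P) deals directly with every term except the one containing $1_{\{\tau_N\in I\}}$.

For that term we may assume $\tau_N\in[t,3t]$. Let $r$ be the least of $L,2L,4L,\dots$ with $\xi_j\le r$. Then $r\le6t$ and $\min\{1,\xi_j/L\}\le2\min\{1,\xi_j/r\}$. There are $O(N^2\log t)$ possible triples $(i,j,r)$. Fix one, and restrict the measure $\min\{1,\xi_j/r\}\,d\mu$ to the corresponding event. Let $\omega$ and $\omega'$ be the images of this measure under $\tau_N$ and $\xi_i$. We have to bound the function $x\mapsto\omega[x,x+L]$.

For $p<\infty$, two applications of Fubini's theorem give
\[
\int_\R\omega[x,x+L]^p\,dx\le L\int\omega[y-r,y+r]^{p-1}\,d\omega(y)\le\frac Lr\int_\R\omega[x,x+3r]^p\,dx.
\]
The corresponding inequality for suprema is trivial. Next, $\omega[x,x+3r]\le\omega'[x-Nr,x+3r]$. With $r'=\min\{r,t/(2N)\}$, the right side is at most a sum of $O(N^2)$ translates of
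\[
\omega'[x,x+r']\le\Delta_{|i-j|}(x,r')\,1_{[t/(2N),3t]}(x).
\]
Apply (P) on the dyadic intervals covering $[t/(2N),3t]$, noting that $1\le r/r'\le12N$. Since $\gamma\le1/p$ and $r\ge L$, we obtain
\[
[x\mapsto\omega[x,x+L]]\lesssim N^K(L/r)^{1/p}r^\gamma t^{-\kappa}\le N^KL^\gamma t^{-\kappa}.
\]
This proves the claim.

\emph{Step 3: conclusion.} By \eqref{eq:Kac},
\[
\int h\,d\nu_n=\int_Z\Big(h(\tau_{\sigma_n})-\sum_{l<\sigma_n}h(\xi_l)\Big)d\mu_Z+n\bar\sigma\Big(\int h(\tau)\,d\mu-\int h\,d\nu\Big).
\]
As $\mu_Z\le\bar\sigma\mu$, it follows that $e_n\ll nH_1+\sum_{2\le N\le nt^\eps}H_N+nt^{-M}$. This gives (a).

Part (b) follows from \eqref{eq:crude} if $L\ge t/2$. Otherwise $\frac12 1_I$ is dominated by a sum of three functions in classes $\cH(x',L)$ with $|x'-x|\le L/2$. For each of them, $\int h(\tau_n)\,d\mu\le H_n(x')+nH_1(x')+n\nu[x',x'+L]$.
\end{proof}

Put
\[
q'=\kappa-\gamma\in(\beta,2\beta].
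\]
Fix a Lipschitz partition of unity $1=\vartheta_0+\sum_T\vartheta_T$ on $[0,\infty)$, where $T=4,8,16,\dots$. We take $\vartheta_0$ supported in $[0,8]$, and $\vartheta_T$ supported in $[T,4T]$ with $\Lip\vartheta_T\ll1/T$.

\begin{cor}\label{cor:test}
(a) If $h$ is supported in $[T,4T]$ with $T\ge4$, then $|\int h\,d\nu_n|\ll n^KT^{1-q'+\eps}\Lip h$.

(b) There is $\beta_1\in(\beta,2\beta)$ such that $|\int h\,d\nu_n|\ll n^KL^{-\beta_1}$ whenever $L\ge1$, $h(0)=0$, $|h|\le1$ and $\Lip h\le1/L$.
\end{cor}

\begin{proof}
(a) After cutting $h$ into boundedly many pieces, we may suppose that it is supported in $[2t,\frac52t]$ with $t\asymp T$. Then $h/(t\Lip h)\in\cH(x,t)$ for all $x\in[\frac32t,2t]$. Apply Lemma~\ref{lem:sums}(a) with $L=t$.

(b) We have $\int h\vartheta_0\,d\nu_n\ll n/L$ and $\Lip(h\vartheta_T)\ll1/L$. Use (a) for $T\le L^{1+\delta_1}$ and \eqref{eq:crude} for larger $T$. The total is
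\[
\ll n^K\big(L^{-1+3\eps}\max\{1,L^{(1+\delta_1)(1-q')}\}+L^{-\beta(1+\delta_1)}\big).
\]
Since $\min\{1,q'\}>\beta$, the result follows by taking $\delta_1$ and $\eps$ small.
\end{proof}

\section{Estimates for small $b$: proof of Lemma~\ref{lem:small}}\label{sec:small}

\subsection{Representation of $\hat\rho$}

We sort the terms of $\rho$ by the number of returns under $G$. By \eqref{eq:Kac}, $\rho=\sum_{n\ge0}\rho_n$, where
\[
\rho_n(x)=\frac1{\bar\sigma}\int_Z\sum_{\ell<\sigma}\ \sum_{\substack{i\ge\ell\\ \sigma_n\le i<\sigma_{n+1}}}U\big(F^\ell z,F^iz,x-\tau_i(z)+\tau_\ell(z)\big)\,d\mu_Z.
\]
There are at most $\sigma\cdot\sigma\circ G^n$ summands. By \eqref{eq:crude} and H\"older's inequality,
\begin{equation}\label{eq:moment}
|\rho_n|_1\ll1,\qquad\int|x|^{\beta'}|\rho_n(x)|\,dx\ll n+1\quad\text{for }0<\beta'<\beta.
\end{equation}
Discarding the event $\sigma_{n+1}>(n+1)t^\eps$ and using \eqref{eq:Kac} again, we find
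\[
|\rho_n(x)|\ll\sum_{i\le(n+1)t^\eps}\mu(|\tau_i-x|\le1)+(n+1)t^{-M}.
\]
So by Lemma~\ref{lem:sums}(b), for $1\le L\le t/2$,
\begin{equation}\label{eq:local}
[\rho_n]\lesssim(n+1)^Kt^{-\kappa},\qquad
\Big[x\mapsto\int_x^{x+L}|\rho_n|\Big]\lesssim(n+1)^K(L^\gamma t^{-\kappa}+Lt^{-1-\beta}).
\end{equation}

Let $v_s=\int_0^1e^{su}v(\cdot,u)\,du$ and $w_s=\int_0^1e^{-su}w(\cdot,u)\,du$. On $Z$, define
\[
V_s=\sum_{\ell<\sigma}e^{-s(\varphi-\tau_\ell)}v_s\circ F^\ell,\qquad W_s=\sum_{\ell<\sigma}e^{-s\tau_\ell}w_s\circ F^\ell.
\]
The Laplace transform of $U(y,y',\cdot)$ is $v_s(y)w_s(y')$. Hence, for $n\ge1$,
\begin{equation}\label{eq:rep}
\hat\rho_n(s)=\frac1{\bar\sigma}\int_ZW_s\,\hat R(s)^{n-1}RV_s\,d\mu_Z.
\end{equation}
We also put $\Psi_n(s)=\int e^{-s\varphi_n}\,d\mu_Z=\int\hat R(s)^n1\,d\mu_Z$.

Fix $\theta\ge\max\{\theta_0^\eta,\theta_0^{\beta/4}\}$ so close to $1$ that (H4) holds and $G$ has $d_\theta$-Lipschitz distortion. Write $\|\cdot\|$ for norms on $\cF_\theta$.

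\begin{prop}\label{prop:R}
If $\Re s,\Re s'\in[0,1]$ and $|s-s'|\le1$, then $|W_s|_1\ll1$ and
\[
\|\hat R(s)\|+\|RV_s\|\ll1+|s|,\qquad\|\hat R(s)-\hat R(s')\|\ll(1+|s|)|s-s'|^{\beta/4}.
\]
\end{prop}

\begin{proof}
Bounded distortion gives $\|Rg\|\ll\sum_a\mu_Z(a)(\sup_a|g|+\Lip_{d_\theta}(g|_a))$. Let $\varphi_a=\inf_a\varphi$. By H\"older's inequality, $\sum_a\mu_Z(a)\sigma(a)\varphi_a^{\beta/2}<\infty$.

By (H3), the values of $e^{-s(\varphi-\tau_\ell)}$ at $z,z'\in a$ differ by $O((|s|\varphi_ad_{\theta_0}(z,z'))^{\beta/2})$. By (H2), those of $v_s\circ F^\ell$ differ by $O(d_\theta(z,z'))$. Also $|V_s|,|W_s|\ll\sigma$. This proves all but the last estimate.

For the last one, $g=e^{-s\varphi}-e^{-s'\varphi}$ satisfies $\sup_a|g|\ll(|s-s'|\varphi_a)^{\beta/2}$. Taking the geometric mean with the previous bound gives $|g(z)-g(z')|\ll(1+|s|)|s-s'|^{\beta/4}\varphi_a^{\beta/2}d_\theta(z,z')$.
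\end{proof}

The operator $R$ has a spectral gap on $\cF_\theta$. By Proposition~\ref{prop:R} and perturbation theory, there are $\delta_0>0$ and $\theta_1<1$ with the following property. For $\Re s\ge0$ and $|s|\le\delta_0$, the operator $\hat R(s)$ has a simple eigenvalue $\lambda(s)$ with uniformly bounded spectral projection $P(s)$, and
\begin{equation}\label{eq:gap}
\|\hat R(s)^n-\lambda(s)^nP(s)\|\ll\theta_1^n.
\end{equation}
The next result does not use (P).

\begin{prop}\label{prop:ratio}
For $\Re s>0$, $|s|\le\delta_0$ and $n\ge1$,
\begin{itemize}
\item[(a)] $\Psi_n-\Psi_{n+1}=(1-\lambda)\Psi_n+O(\theta_1^n)$ and $\Psi_n=1+O(n|s|^\beta)$,
\item[(b)] $(1-\lambda)\big(\hat\rho-\sum_{i<n}\hat\rho_i\big)=\hat\rho_n+O(\theta_1^n)$,
\item[(c)] $1-\lambda=O(|s|^{\beta-\eps})$ and $(1-\lambda)\hat\rho=\bar\sigma\bar v\bar w+O(|s|^{\beta-\eps})$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from \eqref{eq:gap} and \eqref{eq:crude}. Similarly, \eqref{eq:rep} gives $\hat\rho_{i+1}-\lambda\hat\rho_i=O(\theta_1^i)$, and summing over $i\ge n$ gives (b). By \eqref{eq:Kac} and \eqref{eq:gap},
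\begin{equation}\label{eq:mass}
\hat\rho_n(0)=\bar\sigma\bar v\bar w+O(\theta_1^n).
\end{equation}
By \eqref{eq:moment}, $\hat\rho_n(s)-\hat\rho_n(0)\ll n|s|^{\beta-\eps}$. Now (c) follows from (a) and (b) with $n\asymp\log^2|s|$.
\end{proof}

\subsection{Expansion of $\lambda(s)$}

Let $c_0=\bar\sigma c\,\Gamma(1-\beta)$. By the definition of $\nu_n$,
\begin{equation}\label{eq:Psi}
1-\Psi_n(s)=nc_0s^\beta+J_n(s),\qquad J_n(s)=\int(1-e^{-sx})\,d\nu_n(x).
\end{equation}
Proposition~\ref{prop:ratio} therefore shows that, for any $n\asymp\log^2|s|$,
\begin{equation}\label{eq:lambda}
1-\lambda(s)=c_0s^\beta+J_{n+1}(s)-J_n(s)+O(|s|^{2\beta-\eps}).
\end{equation}
By Corollary~\ref{cor:test}(b), $J_n(s)\ll n^K|s|^{\beta_1}$. After decreasing $\delta_0$, we obtain
\begin{equation}\label{eq:res}
|1-\lambda(s)|\asymp|s|^\beta,\qquad\|(I-\hat R(s))^{-1}\|\ll|s|^{-\beta}\qquad(\Re s>0,\ |s|\le\delta_0).
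\end{equation}

Let $c_1$ be the limit of $u(s)=(1-\lambda(s)-c_0s^\beta)/s$ as $s\to0$ if a finite limit exists, and let $c_1=0$ otherwise. It is real, because $\lambda(s)$ is real for real $s$. Define
\begin{equation}\label{eq:dj}
d_j=\frac{\bar\sigma\,(-c_1)^{j-1}}{c_0^j\,\Gamma(1-j(1-\beta))},\qquad1\le j<\frac1{1-\beta}.
\end{equation}
In particular, $d_1=(c\,\Gamma(1-\beta)\Gamma(\beta))^{-1}=\frac1{c\pi}\sin\beta\pi$.

\begin{prop}\label{prop:lambda}
If $s=1/t+ib$ and $|b|\le2t^{\delta-1}$, then $1-\lambda(s)=c_0s^\beta+c_1s+O(t^{-q'+2\delta})$.
\end{prop}

\begin{proof}
Suppose first that $q'\le1$. The function $(1-e^{-sx})\vartheta_T(x)$ has Lipschitz constant $O(t^\delta\min\{1/t,1/T\})$. Summing Corollary~\ref{cor:test}(a) over $T$ gives $J_n(s)\lesssim n^Kt^{-q'+\delta}$. The result follows from \eqref{eq:lambda}, since $c_1s$ is absorbed in the error.

Now suppose that $q'>1$, and let $s$ be any small number with $\Re s>0$. By Corollary~\ref{cor:test}(a), the series $a_n=\int x\vartheta_0\,d\nu_n+\sum_T\int x\vartheta_T\,d\nu_n$ converges. The function $(1-e^{-sx}-sx)\vartheta_T(x)$ has Lipschitz constant $O(|s|\min\{1,|s|T\})$. As $q'<2$, summation gives $J_n(s)=a_ns+O(n^K|s|^{q'-\eps})$.

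Applying \eqref{eq:lambda} at $s$ and $s'$ with the same $n$, we get $|u(s)-u(s')|\ll|s|^{q'-1-\eps}$ whenever $|s|/2\le|s'|\le|s|$. Hence $u$ has a limit and $u(s)=c_1+O(|s|^{q'-1-\eps})$. This implies the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\cM(x)=\bar v\bar w\sum_jd_jx^{-j(1-\beta)}1_{\{x>0\}}$. Note that $0\le2\beta-q'\le1-\kappa$. On the support of $\chi_0(Lb)$, Propositions~\ref{prop:ratio}(c) and~\ref{prop:lambda} give
\[
\hat\rho(s)=\frac{\bar\sigma\bar v\bar w}{c_0s^\beta+c_1s}+O(t^{2\beta-q'+2\delta})=\widehat\cM(s)+O(t^{1-\kappa+2\delta}).
\]
In the second step we expanded the fraction as a geometric series, whose tail is $O(1)$. The range of $b$ has length $O(t^{\delta-1})$, so the error contributes $O(t^{-\kappa+3\delta})$.

The kernel $\phi$ belonging to $\chi_0$ has integral $1$ and vanishing higher moments. The $l$th derivative of $e^{-y/t}\cM(y)$ is $O(t^{-l})$ for $y\ge t/2$. By \eqref{eq:conv} and Taylor's theorem, $\Pi_{\chi_0,L}\widehat\cM(x)-e^{-x/t}\cM(x)$ is negligible on $[t,2t]$.
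\end{proof}

\section{Estimates for intermediate $b$: proof of Lemma~\ref{lem:mid}}\label{sec:mid}

In this section $t^\delta\le L\le t^{1-\delta}$ and $s=1/t+ib$ with $|b|\asymp1/L$.

\subsection{Rules for sums, products and quotients}

The functions $A$ considered below are rational expressions in powers of $s$ and in $\hat\rho$, $\hat\rho_n$, $\Psi_n$ with $n\le t$. Their denominators are bounded below by powers of $t$. Since $\Re s=1/t$, such a function and its first two derivatives in $b$ are bounded by a power $t^{K'}$. Consequently
\begin{equation}\label{eq:negl}
|\Pi_{\chi,L}A(x)|\ll\min\{\sup|A|,\ t^{K'+2}x^{-2}\},
\end{equation}
where the supremum is over the support of $\chi(Lb)$. Write $A\equiv B$ if $A-B$ is negligible. By \eqref{eq:negl}, $\Pi_{\chi,L}(A-B)$ is then negligible in $L^1$ and $L^\infty$.

Let $X,X'$ be quantities bounded above and below by powers of $t$. We write $A\in\cS(X,X')$ if, for every annular $\chi$ and every $\eps>0$,
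\[
|\Pi_{\chi,L}A|_1\lesssim X,\qquad t^{-1/p}\,\big|1_{[\eps t,\infty)}\Pi_{\chi,L}A\big|_p\lesssim X',
\]
uniformly in $L$ and $n$. These bounds add under sums and are preserved by $\equiv$.

\begin{prop}\label{prop:rules}
\begin{itemize}
\item[(a)] $s^a\in\cS(L^{-a},t^{-M})$ for all $a\in\R$ and $M>0$.
\item[(b)] If $A_i\in\cS(X_i,X_i')$ for $i=1,2$, then $A_1A_2\in\cS(X_1X_2,\,X_1X_2'+X_1'X_2)$.
\item[(c)] If $A\in\cS(X,X')$ and $X\le t^{-\delta'}$ for some $\delta'>0$, then $(1+A)^{-1}-1\in\cS(X,X')$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The functions $\chi(b)(L/t+ib)^a$ form a bounded family in $C_c^\infty$. So $|\Pi_{\chi,L}s^a(x)|\ll L^{-a-1}(1+|x|/L)^{-M}$ for every $M$, and $t/L\ge t^\delta$.

(b) Choose an annular $\tilde\chi$ equal to $1$ on the support of $\chi$. Then $\Pi_{\chi,L}(A_1A_2)=\Pi_{\chi,L}A_1*\Pi_{\tilde\chi,L}A_2$. If $x\ge\eps t$, then for each $y$ one of $y$ and $x-y$ is at least $\eps t/2$. Apply Young's inequality to the two resulting parts.

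(c) The $L^1$ bound gives $|A|\lesssim X$. Write
\[
(1+A)^{-1}-1=\sum_{1\le j<J}(-A)^j+\frac{(-A)^J}{1+A}.
\]
The sum is covered by (b). The last term satisfies \eqref{eq:negl} with $K'$ independent of $J$. For large $J$, its contribution is therefore smaller than both $X$ and $X'$.
\end{proof}

\subsection{Estimates for $\Psi_n$, $\hat\rho_n$ and $\hat\rho$}

Put
\[
k=\lfloor\log^2t\rfloor,\qquad D_0=L^{\gamma-1}t^{-\kappa},\qquad D=D_0+t^{-1-\beta}.
\]
Then $\theta_1^k$ is negligible and $k^K\lesssim1$.

\begin{prop}\label{prop:input}
\begin{itemize}
\item[(a)] $J_n\in\cS(n^KL^{-\beta_1},n^KD_0)$.
\item[(b)] $\hat\rho_n\in\cS(1,D)$ for $n\le k$, and $\hat\rho_k-\bar\sigma\bar v\bar w\in\cS(L^{-\beta/2},D)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) We have
\[
\Pi_{\chi,L}J_n(x)=\int\big(\phi_L(x)-e^{-y/t}\phi_L(x-y)\big)\,d\nu_n(y).
\]
Integrating against a function of $x$ bounded by $1$ gives $\int h\,d\nu_n$, where $h(0)=0$, $|h|\ll1$ and $\Lip h\ll1/L$. So the $L^1$ bound follows from Corollary~\ref{cor:test}(b).

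Now let $x\ge\eps t$. Take a Lipschitz function $\vartheta\ge0$, supported in $[0,1]$, with integral $1$. Multiply $e^{-y/t}\phi_L(x-y)$ by $1=L^{-1}\int\vartheta((y-x')/L)\,dx'$. The range $x'\ge\eps t/2$ contributes
\[
\ll\int_{\eps t/2}^\infty L^{-2}\Big(1+\frac{|x-x'|}L\Big)^{-2}e^{-x'/t}e_n(x',L)\,dx'.
\]
Apply Young's inequality, and then Lemma~\ref{lem:sums}(a) on dyadic intervals. The factor $e^{-x'/t}$ makes the resulting series converge, so the $L^p$ norm is $\lesssim t^{1/p}n^KD_0$.

The rest of the integrand, including $\phi_L(x)$, is a function of $y$ that vanishes at $0$. Its supremum and Lipschitz constant are $O(x^{-M})$ for every $M$. By Corollary~\ref{cor:test}(b), it contributes $O(n^Kx^{-M})$.

(b) The $L^p$ bounds follow in the same way from \eqref{eq:conv} and \eqref{eq:local}. The $L^1$ bounds follow from \eqref{eq:moment}, \eqref{eq:mass} and
\[
|\Pi_{\chi,L}\hat\rho_k-\hat\rho_k(0)\phi_L|_1\ll\int|\rho_k(y)|\min\{1,|y|/L\}\,dy.\qedhere
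\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mid}]
Let $\Lambda=(\Psi_k-\Psi_{k+1})/\Psi_k$. By Proposition~\ref{prop:ratio}, $\Lambda-(1-\lambda)$ is negligible, and
\begin{equation}\label{eq:key}
\hat\rho\equiv\sum_{i<k}\hat\rho_i+\frac{\hat\rho_k}\Lambda,\qquad\Psi_n-\Psi_{n+1}\equiv\Lambda\Psi_n\quad(n\ge k).
\end{equation}
By \eqref{eq:Psi} and Propositions~\ref{prop:rules} and~\ref{prop:input}(a),
\[
\Psi_k^{-1}-1\in\cS(L^{-\beta},D_0),\qquad\Psi_k-\Psi_{k+1}-c_0s^\beta\in\cS(L^{-\beta_1},D_0).
\]
Hence $\Lambda-c_0s^\beta\in\cS(L^{-\beta_1},D_0)$. Divide by $c_0s^\beta$ and use Proposition~\ref{prop:rules}(c) to get
\begin{equation}\label{eq:inv}
c_0s^\beta/\Lambda-1\in\cS(L^{\beta-\beta_1},L^\beta D_0).
\end{equation}
Thus $1/\Lambda\in\cS(L^\beta,L^{2\beta}D_0)$. By \eqref{eq:key} and Proposition~\ref{prop:input}(b),
\[
\hat\rho\in\cS(L^\beta,\ L^{2\beta}D_0+L^\beta t^{-1-\beta}).
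\]
Finally, $L^{2\beta}D_0\le t^{-\kappa}$ because $\gamma\le1-2\beta$, and $L^\beta t^{-1-\beta}\le t^{-1}\le t^{-\kappa}$.
\end{proof}

\section{Estimates for large $b$: proof of Lemma~\ref{lem:large}}\label{sec:large}

In this range, (H4) allows us to discard the terms $\rho_n$ with $n$ large.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $B=\max\{L,1/L\}$. We first show, for bounded $w$ and uniformly for $\chi$ in a bounded subset of $C_c^\infty(\R\setminus\{0\})$, that
\begin{equation}\label{eq:B}
[\Pi_{\chi,L}\hat\rho]\lesssim B^Kt^{-\kappa}.
\end{equation}
The left side is $O(1)$ by \eqref{eq:conv}. So, enlarging $K$, we may assume $B\le t^{\delta_2}$, where $\delta_2>0$ is small and depends only on the system.

Let $s=1/t+ib$ with $|b|\asymp1/L$. We claim that $\|(I-\hat R(s))^{-1}\|\ll B^{K_0}$ for a fixed $K_0$. If $|s|\le\delta_0$, this follows from \eqref{eq:res}. Otherwise it follows from (H4) when $\delta_2$ is small, because $\|\hat R(s)-\hat R(ib)\|\ll Bt^{-\beta/4}$.

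By Proposition~\ref{prop:R}, the function
\[
\Theta(y)=\hat\rho_0(s)+\frac{e^{-y}}{\bar\sigma}\int_ZW_s\,(I-e^{-y}\hat R(s))^{-1}RV_s\,d\mu_Z
\]
is therefore analytic and $O(B^{K_0+1})$ on a disc $|y|\le y_0$ with $y_0\asymp B^{-K_0-1}$. For real $y\ge0$ it equals $\sum_ne^{-ny}\hat\rho_n(s)$.

Take $y=t^{-\eps}y_0$ and an integer $J\ge1/\eps$. Cauchy's estimate for $\Theta^{(J)}$ bounds the $J$th finite difference:
\[
\sum_{n\ge0}(1-e^{-ny})^J\hat\rho_n(s)=\sum_{j=0}^J(-1)^j\binom Jj\Theta(jy)\ll B^{K_0+1}t^{-1}.
\]
The weights $1-(1-e^{-ny})^J$ lie in $[0,Je^{-ny}]$ and do not depend on $b$. Hence
\[
[\Pi_{\chi,L}\hat\rho]\ll\sum_{n\ge0}e^{-ny}[\Pi_{\chi,L}\hat\rho_n]+B^{K_0+2}t^{-1}.
\]
By \eqref{eq:conv}, \eqref{eq:moment}, \eqref{eq:local} and Young's inequality, $[\Pi_{\chi,L}\hat\rho_n]\lesssim(n+1)^Kt^{-\kappa}$. So the sum is $\lesssim y^{-K-1}t^{-\kappa}$. As $\eps$ is arbitrary, \eqref{eq:B} follows.

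This proves the lemma for $L\ge1$. For $L<1$, use $\hat\rho_{v,\partial_u^mw}=s^m\hat\rho_{v,w}$ to write
\[
\Pi_{\chi,L}\hat\rho_{v,w}=L^m\,\Pi_{\chi_1,L}\hat\rho_{v,\partial_u^mw},\qquad\chi_1(b)=\chi(b)(L/t+ib)^{-m}.
\]
Now apply \eqref{eq:B}, taking $m\ge K+1$.
\end{proof}

\section{Proof of Corollary~\ref{cor:A}}\label{sec:A}

Let $s>0$ be small. For $v=w=1_\tY$, we have $\hat\rho(s)=(1+O(s))\sum_n\int e^{-s\tau_n}\,d\mu$. Since $\beta_+<1<2\beta$, comparing \eqref{eq:A} with Proposition~\ref{prop:ratio}(c) gives
\[
\textstyle 1-\lambda(s)=\bar\sigma\int(1-e^{-s\tau})\,d\mu+O(s^{\beta_+}).
\]
Fix $j\ge1$ and take $n=j+\lfloor\log^2s\rfloor$. By \eqref{eq:Kac}, telescoping and Proposition~\ref{prop:ratio}(a),
\[
\int_Z\sum_{\sigma_n\le i<\sigma_{n+1}}(1-e^{-s\xi_i})(1-e^{-s\tau_i})\,d\mu_Z=\bar\sigma\int(1-e^{-s\tau})\,d\mu-(\Psi_n-\Psi_{n+1})\ll js^{\beta_+}.
\]

Let $g=(1-e^{-s\xi_0})(1-e^{-s\xi_j})$. The $i$th summand on the left is at least $g\circ F^{i-j}$. Moreover,
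\[
\sum_{\sigma_n\le i<\sigma_{n+1}}(g\circ F^{i-j}-g\circ F^i)=g_1-g_1\circ G,\qquad g_1=\sum_{\sigma_n-j\le i<\sigma_n}g\circ F^i.
\]
The right side has integral zero, so \eqref{eq:Kac} yields $\int g\,d\mu\ll js^{\beta_+}$. Taking $s=1/r$, we get $\Delta_j(x,r)\ll jr^{-\beta_+}$ for $x\ge r\ge1$. Combined with \eqref{eq:tail}, this gives
\[
r^{2\beta-1}[\Delta_j(\cdot,r)]_{\infty,t}\ll t^{2\beta-1-q}+j\min\{r^{2\beta}t^{-1-\beta},\ r^{2\beta-1-\beta_+}\}.
\]
The minimum is largest at $r=t^{(1+\beta)/(1+\beta_+)}$. There it equals $t^{-\kappa}$, where $\kappa$ is the exponent in the corollary. Since $1-\beta<\kappa<1-2\beta+q$ and $\gamma=1-2\beta<0$, both \eqref{eq:range} and (P) hold. Theorem~\ref{thm:P} applies.\qed

\section{Lower bounds}\label{sec:lower}

\subsection{Consequences of a faster rate}

We keep the hypotheses of Theorem~\ref{thm:P} and the notation of Section~\ref{sec:mid}.

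\begin{lemma}\label{lem:converse}
If the semiflow admits the exponent $\kappa'$ in $L^p$, then
\[
\Lambda\in\cS(L^{-\beta},\ L^{-2\beta}t^{-\kappa'}+L^{-\beta}D).
\]
\end{lemma}

\begin{proof}
Let $v,w,\cM$ be as in the definition. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,\eps/4]$ and to $1$ on $[\eps/2,\infty)$. In \eqref{eq:conv}, split
\[
\rho=\vartheta(\cdot/t)\cM+(1-\vartheta(\cdot/t))\rho+\vartheta(\cdot/t)(\rho-\cM).
\]
The first two terms contribute negligibly in $L^p[\eps t,\infty)$, by the vanishing moments and the rapid decay of $\phi$ respectively. Young's inequality applies to the third. Hence $\hat\rho\in\cS(L^\beta,t^{-\kappa'})$.

Let $\rho_*=\bar\sigma\bar v\bar w\ne0$. By \eqref{eq:key},
\[
A:=\frac{c_0s^\beta}{\rho_*}\Big(\hat\rho-\sum_{i<k}\hat\rho_i\Big)\equiv\frac{c_0s^\beta}\Lambda\cdot\frac{\hat\rho_k}{\rho_*}.
\]
Estimate the $L^p$ norm from the first expression. Estimate the $L^1$ norm from the second, using \eqref{eq:inv} and Proposition~\ref{prop:input}(b). This gives
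\[
A-1\in\cS\big(L^{\beta-\beta_1}+L^{-\beta/2},\ L^{-\beta}(t^{-\kappa'}+D)\big).
\]
Now apply Proposition~\ref{prop:rules} to $\Lambda\equiv c_0s^\beta\hat\rho_k/(\rho_*A)$.
\end{proof}

It follows that the total duration of an isolated group of long returns cannot be too concentrated.

\begin{lemma}\label{lem:cluster}
Suppose that the semiflow admits an exponent $\kappa'\le1$ in $L^p$. There is $\zeta>0$, independent of $\delta$, with the following property. Along a sequence $t\to\infty$, let $L\in[t^\delta,t^{1-\delta}]$, $1\le j\lesssim1$ and $E\subset Y$ satisfy
\begin{itemize}
\item[(i)] $\tau>L$ and $|\tau_j-t|\le L$ on $E$,
\item[(ii)] $\mu(\{\tau>\sqrt L\}\cap F^{-i}E)+\mu(E\cap\{\xi_{j-1+i}>\sqrt L\})\ll L^{-\beta/4}\mu(E)$, uniformly in $i\ge1$.
\end{itemize}
Then
\[
\mu(E)\lesssim Lt^{-1-\beta}+(t/L)^{1/p}\big(L^{1-2\beta}t^{-\kappa'}+L^{\gamma-\zeta}t^{-\kappa}\big).
\]
\end{lemma}

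\begin{proof}
Let $\zeta=\beta/(K+16)$, with $K$ as in Proposition~\ref{prop:input}(a), and let $n=\lfloor L^\zeta\rfloor$. We estimate $\mu_Z(|\varphi_n-t|\le2L)$ from both sides.

\emph{Lower bound.} By \eqref{eq:Kac}, the $\mu_Z$-measures of the events $\{i<\sigma_{n-j},\,F^iz\in E\}$, $i\ge0$, add up to $(n-j)\bar\sigma\mu(E)$. Removing the points with $\sigma_n>n^2$ changes this sum negligibly. Next remove from the $i$th event the points with $\xi_l>\sqrt L$ for some $l<n^2$ outside $[i,i+j)$. By (ii) and $\mu_Z\le\bar\sigma\mu$, the total cost is $O(n^4L^{-\beta/4}\mu(E))=O(\mu(E))$.

The remaining events are disjoint, since $i$ is the first index with $\xi_i>\sqrt L$. On each of them, $|\varphi_n-t|\le L+n^2\sqrt L\le2L$. Hence
\[
n\mu(E)\ll\mu_Z(|\varphi_n-t|\le2L)+t^{-M}.
\]

\emph{Upper bound.} By \eqref{eq:Psi} and Proposition~\ref{prop:input}(a), $\Psi_i\in\cS(1,i^KD_0)$ for $1\le i\le n$. By \eqref{eq:key}, $\Psi_n\equiv\Psi_k-\Lambda\sum_{k\le i<n}\Psi_i$. We have $n^{K+1}\le L^\beta$ and $L^{-\beta}t^{-1-\beta}\le L^{-2\beta}t^{-\kappa'}$. So Lemma~\ref{lem:converse} gives
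\[
\Psi_n\in\cS(1,X'),\qquad X'=L^{\gamma-1}t^{-\kappa}+nL^{-2\beta}t^{-\kappa'}.
\]
Let $\delta'\in(0,\delta)$. The same argument, with the same $n$, applies at the scales $2L,4L,\dots,L_0$, where $L_0\asymp t^{1-\delta'}$, and it gives smaller values of $X'$. By \eqref{eq:crude} and \eqref{eq:conv}, $\Pi_{\chi_0,L_0}\Psi_n\ll nt^{-1-\beta+\delta'}$ on $[t/2,\infty)$. Summing over the scales, we find that on $[t/2,\infty)$,
\[
\Pi_{\chi_0,L}\Psi_n=O(nt^{-1-\beta+\delta'})+g,\qquad|g|_p\lesssim t^{1/p}X'.
\]

Choose a Schwartz function $\phi^+\ge1_{[-2,2]}$ whose Fourier transform is supported in $[-1,1]$. Since $\chi_0=1$ there,
\[
L^{-1}\mu_Z(|\varphi_n-t|\le2L)\ll\int\phi^+_L(t-\varphi_n)e^{-\varphi_n/t}\,d\mu_Z=(\phi^+_L*\Pi_{\chi_0,L}\Psi_n)(t).
\]
The part of this convolution coming from $(-\infty,t/2)$ is negligible. By H\"older's inequality, the rest is $\lesssim nt^{-1-\beta+\delta'}+(t/L)^{1/p}X'$. Compare with the lower bound and let $\delta'\to0$.
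\end{proof}

If $\kappa$ is the third entry in \eqref{eq:kappa}, then $t_*t^{-1-\beta}=(t/t_*)^{1/p}t_*^\gamma t^{-\kappa}$. The conclusion of Lemma~\ref{lem:cluster} then becomes
\begin{equation}\label{eq:cluster}
\frac{\mu(E)}{t_*t^{-1-\beta}}\lesssim\frac L{t_*}+\Big(\frac{t_*}L\Big)^{1/p-\gamma}\big(L^{1-2\beta-\gamma}t^{\kappa-\kappa'}+L^{-\zeta}\big).
\end{equation}
Note that $0\le1/p-\gamma<2$.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\pi_0$ be a probability measure on the alphabet $\{2+\sqrt2\}\cup\{2,3,\dots\}$ that charges every letter and satisfies $\pi_0(n)=\nu[n,n+1)$ for large $n$. Its tail is $ct^{-\beta}+O(t^{-1-\beta})$. We modify $\pi_0$ on the intervals $[t,2t)$, where $t$ runs through a sequence of large integers with $t_{i+1}\ge t_i^4$. The resulting measure is called $\pi$.

Let $F$ be the one-sided Bernoulli shift with marginal $\pi$, and take $d_Y=d_{1/2}$, $Z=Y$ and $\sigma=1$. In both constructions below, $\tau(y)$ depends only on $y_0,y_1$ and lies within a factor $2$ of $y_0$. So (H2) and (H3) hold. Fixed points with periods $2+\sqrt2$, $3$ and $2$ give (H4), by Remark~\ref{rmk:H}. As $F$ is Gibbs-Markov, (H1) holds by \cite[Remark~2.4]{BMT}. Hence (Q) holds, and so does (P) with $\kappa=\kappa_p$.

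We suppose that the exponent $\kappa'>\kappa$ is admitted and derive a contradiction. The constant $\delta$ is small in terms of $\beta$, $q$, $p$ and $\kappa'$.

\paragraph{Independent returns}
Suppose that $\kappa$ is the first or second entry in \eqref{eq:kappa}. Let $\tau(y)=y_0$, and let $P$ be an integer with $t_q\le P\le t^{1-\delta}$. For each $0\le l<\lfloor t/P\rfloor$, move the fraction $t_q/(2P)$ of the mass of each letter in $[t+lP,t+(l+1)P)$ to the letter $t+lP$. The mass moved to each such letter is $\asymp t^{-q}$, so \eqref{eq:tail} holds.

Here $\Lambda=1-\Psi_1$. Take an annular $\chi$ with $\phi(0)\ne0$, and let $t^{\delta^2}\le L\le Pt^{-\delta^2}$. On $[t,\frac74t]$, the measure $\pi$ is a constant multiple of $\pi_0$ plus the new atoms. For $x\in[\frac54t,\frac32t]$, the first part contributes $O(t^{-1-\beta}/L)$ to \eqref{eq:conv}, by comparison with $\nu$ and the vanishing moments of $\phi$. Thus $|\Pi_{\chi,L}\Lambda|\gg t^{-q}/L$ on an interval of length $\asymp L$ around each of $\asymp t/P$ atoms. Lemma~\ref{lem:converse} gives
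\begin{equation}\label{eq:iid}
L^{2\beta-1}(L/P)^{1/p}t^{-q}\lesssim t^{-\kappa'}+L^\beta t^{-1-\beta}+L^{\beta-1+\gamma}t^{-\kappa}.
\end{equation}

If $\kappa=1-2\beta+q$, take $P=\lfloor t^{1-\delta}\rfloor$ and $L=Pt^{-\delta^2}$. The left side of \eqref{eq:iid} is $\gg t^{-\kappa-(2\beta-1)\delta-2\delta^2}$. The right side is at most $t^{-\kappa'}+t^{-1-\beta\delta}+L^{-\beta}t^{-\kappa}$. Since $\kappa\le1$ and $2\beta-1<\beta$, this is impossible.

Otherwise $\kappa=q+(1+\beta-q)\gamma<1$. Take $P=\lceil t_q\rceil$, so that the left side of \eqref{eq:iid} is
\[
\asymp L^{2\beta-1+\gamma}(L/P)^{1/p-\gamma}t^{-\kappa}.
\]
Choose $L=Pt^{-\delta}$ if $\gamma=1-2\beta$, and $L=t^\delta$ if $\gamma=1/p$. In either case this expression is $\gg t^{-\kappa-2\delta}$ and exceeds each term on the right of \eqref{eq:iid} by a positive power of $t$. This is again impossible.

\paragraph{Pairs of returns with constant sum}
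In the remaining case, $\kappa<1$ is the third entry in \eqref{eq:kappa}, and we may assume $\kappa'\le1$. Let $a=\lfloor C_0t_*\rfloor$ with $C_0$ large. All the intervals $[a,2a)$ and $[t,2t)$ are disjoint. Put
\[
E=\{y:\ y_0\in[t,2t),\ y_1\in[a,2a)\}.
\]
Define $\tau(y)=t+2a-y_1$ on each of these sets, and $\tau(y)=y_0$ elsewhere. For $n\in[t,2t)$, define $\pi(n)$ by
\[
(1-\pi_0[a,2a))\,\pi(n)=\pi_0(n)-\pi_0[t,2t)\,\pi_0(t+2a-n)\,1_{(t,t+a]}(n).
\]
The subtracted term is $O(C_0^{-1-\beta}t^{-1-\beta})$, so $\pi(n)>0$. Summing over $n$ shows that $\pi[t,2t)=\pi_0[t,2t)$. It follows that $\tau$ has law exactly $\pi_0$, so \eqref{eq:tail} holds.

On $E$ we have $\tau_2=t+2a$, and $\mu(E)\asymp(tt_*)^{-\beta}=t_*t^{-1-\beta}$. Apply Lemma~\ref{lem:cluster} with $j=2$ at the times $t+2a\sim t$. Condition (ii) holds because the letters are independent. The left side of \eqref{eq:cluster} is $\asymp1$. Choose $L=t_*t^{-\delta}$ if $\gamma=1-2\beta$, and $L=t^\delta$ if $\gamma=1/p$. The right side is then bounded by a negative power of $t$, which is a contradiction.\qed

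\section{Verification of the claims in Example~\ref{ex:CE}}\label{sec:CE}

Take $Y=[0,1]$ and $F=f$, with $\mu$ the absolutely continuous invariant probability measure. Write $x_n=f^nx_0$ and $B(r)=(x_0-r,x_0+r)$, and let $|E|$ denote Lebesgue measure. We use the following known facts, in which $\theta_2\in(0,1)$ is a constant.
\begin{itemize}
\item[(C1)] Conditions (H2) and (H3) hold, and \eqref{eq:tail} holds with $q=2\beta$ \cite[Lemma~10.2]{BMT}.
\item[(C2)] The density of $\mu$ is bounded below near $x_0$ and is $\ll\sum_{n\ge1}\theta_2^n|x-x_n|^{-1/2}$; see \cite{Now93} and \cite[Section~10]{BMT}.
\item[(C3)] $|\int g_1\,g_2\circ f^n\,d\mu-\int g_1\,d\mu\int g_2\,d\mu|\ll\theta_2^n\|g_1\|_{\Lip}|g_2|_\infty$ \cite{KN,Young}.
\item[(C4)] Every interval of monotonicity of $f^n$ has length $O(\theta_2^n)$ \cite{Now88}.
\end{itemize}

Let $\eta_n$ be the distance from $x_0$ to $\{0,1,x_1,\dots,x_n\}$. Slow recurrence gives $\eta_n=e^{-o(n)}$. Each component of $f^{-n}B(\eta_n)$ is the image of $B(\eta_n)$ under a diffeomorphic inverse branch $\psi$, and it does not contain $x_0$. By the Koebe principle \cite[Chapter~IV]{dMvS},
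\begin{equation}\label{eq:Koebe}
\Big|\log\frac{\psi'(x_0+y)}{\psi'(x_0)}\Big|\ll\frac{|y|}{\eta_n}\qquad\text{for }|y|\le\eta_n/2.
\end{equation}
Since $x_0$ lies outside the image of $\psi$, it follows that
\begin{equation}\label{eq:space}
\eta_n|\psi'(x_0)|\ll|\psi(x_0+y)-x_0|\qquad\text{for }|y|\le\eta_n/4.
\end{equation}

\begin{lemma}\label{lem:CE}
Fix $\eps,M>0$. For large $t$ and measurable $E\subset B(t^{-\eps})$,
\begin{itemize}
\item[(a)] $|E|\ll\mu(E)\ll|E|+t^{-M}$,
\item[(b)] $\mu(B(r)\cap f^{-i}E)\ll t^\eps r|E|+t^{-M}$, uniformly in $r>0$ and $i\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_1$ be large in terms of $M$. For $n\le C_1\log t$ we have $\eta_n\ge4t^{-\eps}$.

(a) On $E$, the terms in (C2) with $n\le C_1\log t$ add up to $O(\sum_n\theta_2^n\eta_n^{-1/2})=O(1)$. The other terms have total integral $O(t^{-M})$.

(b) If $r\ge t^{-\eps}/2$ or $r\le t^{-M}$, use (a). So assume that $r$ lies between these values. If $i>C_1\log t$, use (a) and (C3) with $g_2=1_E$ and $1_{B(r)}\le g_1\le1_{B(2r)}$, where $\Lip g_1\le t^M$.

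Now let $i\le C_1\log t$, and consider the inverse branches $\psi$ of $f^i$ for which $\psi(E)$ meets $B(r)$. By \eqref{eq:Koebe} and \eqref{eq:space}, the disjoint intervals $\psi(B(\eta_i/2))$ all lie in $B(Cr)$. Hence $\sum_\psi\eta_i|\psi'(x_0)|\ll r$, and so $|B(r)\cap f^{-i}E|\ll r|E|/\eta_i$. Apply (a) once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CE}]
We have $\{\tau>r\}\subset B(Cr^{-\beta})$. The bound in (Q) follows from \eqref{eq:tail} when $r\le t^\eps$. When $r\ge t^\eps$ it follows from Lemma~\ref{lem:CE}(b), for either order of $i$ and $j$. Together with (C1), this proves the first assertion.

Let $p>1/(1-\beta)$. Then $\gamma=1-2\beta$, and $\kappa=\kappa_p<1$ is the third entry in \eqref{eq:kappa}. Suppose that an exponent $\kappa'\in(\kappa,1]$ is admitted. We will contradict \eqref{eq:cluster} using a neighbourhood of a near-stationary point of a Birkhoff sum.

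\emph{Step 1: a preimage of $x_0$ close to $x_0$.} Let $b_n=|(f^n)'(x_1)|$, and let $n\to\infty$ through the values for which $b_n=\max_{i\le n}b_i$. Define $r$ by $r^2b_n=\eta_{n+1}/n^2$. Then $\log(1/r)\asymp n$.

We claim that $b_i/2\le|(f^i)'|\le2b_i$ on $V=f(B(3r))$ for all $i\le n$. If this holds for an index $l\le n$, then $|f^lV|\ll r^2b_l\le\eta_{n+1}/n^2$. Since $|f'(x)|\asymp|x-x_0|$, we then have $f'=f'(x_{l+1})(1+O(n^{-2}))$ on $f^lV$. The claim follows by induction. In particular,
\begin{equation}\label{eq:shadow}
|f^ix-x_0|\ge\eta_{n+1}/2\qquad\text{for }x\in B(3r),\ 1\le i\le n+1.
\end{equation}

On $I=[x_0+r,x_0+2r]$ we have $|(f^{n+1})'|\asymp rb_n=r^{-1+o(1)}$, so $|f^{n+1}I|=e^{-o(n)}$. By (C4), there are $x_*\in I$ and $j=n+o(n)$, with $j>n+1$, such that $f^jx_*=x_0$. Let $\psi$ be the inverse branch of $f^j$ with $\psi(x_0)=x_*$. As $f'$ is bounded, $|\psi'(x_0)|\ge r^{1+o(1)}$. The reverse inequality follows from \eqref{eq:space}. Thus $|\psi'(x_0)|=r^{1+o(1)}$.

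\emph{Step 2: the sum of the roof function.} Put $T=\tau(x_*)\asymp r^{-1/\beta}$ and $T_*=T^{1/(1+\beta)}$. Consider $x=\psi(x_0+y)$ with $|y|=T_*^{-\beta+o(1)}$. Then $x\in B(3r)$ and $r\le|y|$. By \eqref{eq:Koebe} and the form of $\tau$,
\[
\tau(x)=T+ay+O(T^{1+o(1)}y^2),\qquad\tau(f^jx)=g(x_0)|y|^{-1/\beta}(1+O(|y|)),
\]
where $a=-T\psi'(x_0)/(\beta(x_*-x_0))$. Note that $|a|=T^{1+o(1)}$.

The intermediate values $\tau(f^ix)$, $0<i<j$, are uniformly $T^{o(1)}$. For $i\le n+1$ this follows from \eqref{eq:shadow}. For $i>n+1$ we have $j-i=o(n)$, and it follows from
\[
|f'|_\infty^{\,j-i}\,|f^ix-x_0|\ge|f^jx-x_{j-i}|\ge\eta_j/2.
\]
Therefore
\[
\tau_{j+1}(x)=T+S(y)+O(T_*^{1-\beta+o(1)}),\qquad S(y)=ay+g(x_0)|y|^{-1/\beta}.
\]
The function $S$ has a critical point $y_0$, of the same sign as $a$, with $|y_0|\asymp|a|^{-\beta/(1+\beta)}=T_*^{-\beta+o(1)}$. On $I_0=\{y:|y-y_0|\le T^{-\delta}|y_0|\}$ we have
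\[
|S(y)-S(y_0)|\ll T^{-2\delta}|y_0|^{-1/\beta}=T_*T^{-2\delta+o(1)}.
\]

\emph{Step 3: the contradiction.} For small $\delta$, set
\[
t=T+S(y_0)\sim T,\qquad L=T_*T^{-3\delta/2},\qquad E=\psi(x_0+I_0).
\]
By Step~2, condition (i) of Lemma~\ref{lem:cluster} holds with $j+1$ in place of $j$. By Lemma~\ref{lem:CE}(a),
\[
\mu(E)\asymp|E|\asymp|\psi'(x_0)|\,|y_0|\,T^{-\delta}=t_*t^{-1-\beta-\delta+o(1)}.
\]
By Lemma~\ref{lem:CE} and \eqref{eq:Koebe}, for all $i\ge1$,
\begin{align*}
\mu(\{\tau>\sqrt L\}\cap f^{-i}E)&\lesssim L^{-\beta/2}\mu(E),\\
\mu(E\cap\{\xi_{j+i}>\sqrt L\})&\ll|\psi'(x_0)|\,\big|B(2|y_0|)\cap f^{-i}B(CL^{-\beta/2})\big|+t^{-M}\lesssim t^\delta L^{-\beta/2}\mu(E).
\end{align*}
So condition (ii) holds as well. Now \eqref{eq:cluster} reads
\[
t^{-\delta}\lesssim t^{-3\delta/2}+t^{3\delta}(t^{\kappa-\kappa'}+L^{-\zeta}).
\]
This is false for small $\delta$, because $\zeta$ does not depend on $\delta$.
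\end{proof}

\end{document}
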